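\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\title[The Lagrangian surfaces of Grossi and Moretti]{The Lagrangian surfaces of Grossi and Moretti:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grossi and Moretti attached to a very general $(1,6)$ abelian surface a Lagrangian surface with $q=4$, $p_g=6$ and $K^2=24$, and described its Albanese and canonical maps. We give a short self-contained proof of their theorem. The proof also shows that the $44$-nodal canonical image is a $(2,2,3)$ complete intersection.
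\end{abstract}

\maketitle

\section{Introduction}

A surface immersed in a complex abelian fourfold is \emph{Lagrangian} if some nondegenerate holomorphic $2$-form of the fourfold pulls back to zero on it. Bastianelli, Pirola and Stoppino \cite{BPS} found such surfaces among the Galois closures of triple covers. Grossi and Moretti \cite{GM} applied this method to the degree $3$ map $\varphi\colon A\dashrightarrow\bP^2$ constructed in \cite{Mor} on a very general abelian surface $A$ of type $(1,6)$. A group of translations $K\simeq(\bZ/3)^2$ acts on the Galois closure $W$ of $\varphi$, and their main theorem describes the quotient $X=W/K$. The purpose of this note is to give a simpler proof of it.

\begin{thmIntr}[Grossi--Moretti]\label{A}
The surface $X$ is smooth and of general type, with
\[
K_X^2=24,\quad c_2(X)=12,\quad \chi(\cO_X)=3,\quad q(X)=4,\quad p_g(X)=6.
\]
Furthermore:
\begin{itemize}
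\item its canonical map has degree $2$, and the image is a surface of degree $12$ in $\bP^5$ whose singularities are an even set of $44$ nodes;
\item its Albanese map is the natural map $\alpha\colon X\to(A\times A)/K$. This is a Lagrangian immersion, and it identifies exactly one pair of distinct points.
\end{itemize}
\end{thmIntr}

We obtain the first item by writing down equations for the image. This gives the following complement, which answers the first part of \cite[Question 1.2]{GM} for very general $A$.

\begin{thmIntr}\label{B}
The canonical system of $X$ has no base points, and it embeds $X/\langle-1\rangle$ in $\bP^5$ as a complete intersection of two quadrics and a cubic.
\end{thmIntr}

The closest relatives of $X$ are the surfaces of Schoen \cite{Sch}, which are double covers of $40$-nodal $(2,4)$ complete intersections \cite{CMR,RRS}, and those of Beauville \cite{Bea}, which are double covers of $48$-nodal intersections of four quadrics. The map $\varphi$ was recently studied for special $A$ in \cite{HJY}, but the only proof of Theorem \ref{A} known to us is the original one. There the smoothness of $W$ is deduced from that of a ramification curve of genus $46$, through two counts of Weierstrass points on possibly singular curves. The Albanese variety is found from the cohomology class of $W$ in $A\times A$. The degree of the canonical map is found from a separate theorem of Grossi on an auxiliary Horikawa surface, together with a study of the lifts of its involution.

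None of these steps is needed here. We rely on two observations. First, the fibres of $W\to A\times A$ lie in linear subspaces of $\bP^2$, and these are single points with nine exceptions. As the fibres of $\varphi$ sum to zero in $A$, this gives the smoothness of $W$, the immersion and the double point in one argument. Second, $\omega_W$ is the pullback of $\cO_{\bP^2}(6)$. The canonical forms of $X$ are then four classical invariant sextics and the pullbacks of the $2$-form of $A$, and symmetry alone forces three equations among them.

Several ideas come from earlier work. The bundle defining $\varphi$ is Moretti's \cite{Mor}. The Lagrangian form and the use of representations of $S_3$ are from \cite{BPS}, and the constancy of the sum of a fibre is used for instance in \cite{Mar}. From \cite{GM} we take the count of the base points, the special abelian surface of Section \ref{s:ram} (on which a symmetry replaces their computation with divisors), and the idea of intersecting translates in Section \ref{s:alb}. The quadric of Section \ref{s:can} appears there as the canonical image of the Horikawa surface, and our equations have the usual shape of a simple dihedral cover \cite{CP}. No result of these papers is assumed below.

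\textbf{Structure of the paper.} Section \ref{s:cover} constructs $\varphi$, and Section \ref{s:ram} establishes the one fact about its ramification that we need. In Section \ref{s:gal} we prove that $W$ is smooth and compute the invariants. Sections \ref{s:alb} and \ref{s:can} treat the Albanese map and the canonical map.

\section{The triple cover of the plane}\label{s:cover}

Consider triples $(B,M,b)$, where $(B,M)$ is an abelian surface of type $(1,3)$ and $b\in B$ has order $2$. Their moduli space is irreducible: the polarization is nondegenerate modulo $2$, so the symplectic transvections of $H_1(B,\bZ)$ permute the points of order $2$ transitively. We take $M$ symmetric and put
\[
\pi\colon B\to A=B/\langle b\rangle,\qquad F=\pi_*M,\qquad L=\det F,\qquad V=H^0(F)=H^0(M)\simeq\bC^3.
\]
Since $\pi^*F$ is the sum of $M$ and its translate by $b$, we have $L^2=12$ and $c_2(F)=3$. Every $(1,6)$ abelian surface arises in this way, from finitely many triples, because a lattice of type $(1,6)$ has an index $2$ sublattice of type $(2,6)$.

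We assume that the triple is very general. Then $A$ and $B$ have Picard number one, so all curves in $|M|$ and in $|L|$ are integral.

Let $K\simeq(\bZ/3)^2$ be the group of translations preserving $M$; we identify it with its image in $A$. Let $G$ be the group generated by $K$ and $\iota=-1$. It acts on $B$, on $A$ and on $\bP^2=|M|$, the space of lines in $V$. The last action is given by the Schr\"odinger representation \cite[\S\S6.7, 6.9]{BL}: in suitable coordinates, two generators of $K$ and the involution $\iota$ send $(x_0:x_1:x_2)$ respectively to
\begin{equation}\label{heis}
(x_0:\zeta x_1:\zeta^2x_2),\qquad (x_1:x_2:x_0),\qquad (x_0:x_2:x_1),\qquad\text{where }\zeta=e^{2\pi i/3}.
\end{equation}

\begin{lem}\label{base}
The zero scheme $Z(s)\subset A$ of every nonzero $s\in V$ has length $3$. The scheme where the evaluation map $V\otimes\cO_A\to F$ drops rank is a reduced $K$-orbit.
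\end{lem}

\begin{proof}
If $D\in|M|$ is the curve defined by $s$, then $\pi^{-1}Z(s)=D\cap(D+b)$. These integral curves are distinct because $b\notin K$, so their intersection has length $M^2=6$.

If $s\wedge s'=0$ in $H^0(L)$, then $s'=hs$ with $h$ regular outside the finite set $Z(s)$, hence constant. So $\bigwedge^2V\to H^0(L)$ is injective, and the minors of the evaluation map span a net of integral curves. The degeneracy scheme is therefore finite. By Porteous' formula \cite[Theorem 14.4]{Ful} its length is $c_1(F)^2-c_2(F)=9$. It is preserved by $K$, which acts freely and has order $9$.
\end{proof}

We call the points of this orbit the \emph{base points}. At a base point the minors generate the maximal ideal. Thus, in suitable local frames, the evaluation map is $\left(\begin{smallmatrix}1&0&0\\0&t&z\end{smallmatrix}\right)$ with $t,z$ local coordinates. It follows that
\[
\tilde A=\{(a,[s])\in A\times\bP^2: s(a)=0\}
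\]
is the blow-up of $A$ at the nine base points. The projection $f\colon\tilde A\to\bP^2$ is a $G$-equivariant finite flat morphism of degree $3$, with fibres $Z(s)$. It resolves the map $\varphi$, which by definition sends a general point to the section vanishing there.

For $a\in A$ let $l_a\subset\bP^2$ be the linear space of sections vanishing at $a$. It is a line if $a$ is a base point, and a point otherwise. As nine is odd, $\iota$ fixes a base point, and \emph{we take this point as the origin of $A$}. Then $\iota$ is still $-1$, and the set of base points is $K$. Put $l=l_0$ and $E=\{0\}\times l\subset\tilde A$. If $[s_1],[s_2]$ span $l$, the curve
\[
C=\{s_1\wedge s_2=0\}\in|L|
\]
is the union of the $Z(s)$ for $[s]\in l$.

\begin{lem}\label{sum}
The nine lines $l_p$, $p\in K$, are distinct. The three points of each $Z(s)$, counted with multiplicity, sum to zero.
\end{lem}

\begin{proof}
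The involution $\iota$ fixes the exceptional curve $E$ pointwise, hence also $l$. By \eqref{heis}, $l$ is the line $x_1=x_2$, which has nine distinct translates under $K$.

The sum is a morphism $\bP^2\to A$, so it is constant. Choose $a\in C$ with $2a\ne0$, and $[s]\in l$ vanishing at $a$. Then $Z(s)$ is $\iota$-invariant, so it equals $\{0,a,-a\}$.
\end{proof}

\section{Ramification along the exceptional curves}\label{s:ram}

Let $R$ be the ramification divisor of $f$, and let $h$ be the pullback of a line. We have $R\sim K_{\tilde A}+3h$ and $h^2=3$, and each exceptional curve maps isomorphically to a line. Hence
\begin{equation}\label{R}
R\cdot E=2,\qquad R\cdot h=18.
\end{equation}

\begin{prop}\label{two}
Exactly two points $[s]\in l$ have $Z(s)$ supported at the origin, and $R|_E$ is the reduced divisor formed by these points.
\end{prop}

\begin{proof}
By Lemma \ref{sum}, $Z(s)$ is supported at $0$ if and only if it is nonreduced at $0$, that is, $(0,[s])\in R$. If $y\in B$ lies over $0$, this happens precisely at the zeros of the quadratic form
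\[
\delta(s)=d_ys\wedge d_{y+b}s
\]
on the pencil $l$. Here $s$ is viewed as a section of $M$, and tangent spaces are identified by translation. In view of \eqref{R}, we must show that $\delta$ is nondegenerate.

The form $\delta$ makes sense for any triple $(B,M,b)$ and any pair $(y,l)$, where $l\subset|M|$ is a pencil of curves through $y$ and $y+b$. The pairs vary in a projective variety, so the triples admitting a pair with $\delta$ degenerate form a Zariski closed set. In Picard number one, all pairs are equivalent under translation by $K$ and $b$, by Lemma \ref{base}. It therefore suffices to find one nondegenerate pair on one triple of Picard number one.

Take an elliptic curve $J$, and consider the quotient by $S_3$
\[
\psi\colon B_0=\{(c_1,c_2,c_3)\in J^3:c_1+c_2+c_3=0\}\longrightarrow|3\cdot 0_J|\simeq\bP^2.
\]
The bundle $M_0=\psi^*\cO(1)$ is ample with $M_0^2=6$. So it has type $(1,3)$, and $\psi$ is the map defined by $|M_0|$. Let $y\in B_0$ have as coordinates the three points of order $2$ of $J$. Its stabilizer is trivial, so $\psi$ is \'etale at $y$. Let $\rho$ be a $3$-cycle and put $b=\rho y-y$, a point of order $2$. From $\psi\circ\rho=\psi$ we get $\psi(y+b)=\psi(y)$, and we see that
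\[
N=(d_y\psi)^{-1}\circ d_{y+b}\psi
\]
equals $\rho^{-1}$, whose eigenvalues are $\zeta$ and $\zeta^2$.

Now deform $(B_0,M_0,b)$ to a nearby triple of Picard number one. The map $\psi$ deforms with it, because $H^1(M_0)=0$. Since $1-N$ is invertible, the solution $y$ of $\psi(y+b)=\psi(y)$ persists by the implicit function theorem, and the eigenvalues of $N$ remain distinct. The lines through $\psi(y)$ give a pencil $l$, which $s\mapsto d_ys$ identifies with the space of cotangent directions at $y$. The zeros of $\delta$ are then the eigendirections of the transpose of $N$, and there are exactly two of them.
\end{proof}

\section{The Galois closure and its invariants}\label{s:gal}

Put $T=\{(a_1,a_2,a_3)\in A^3:a_1+a_2+a_3=0\}\simeq A\times A$. Let $W\subset T\times\bP^2$ be the closure, with its reduced structure, of the set of $(a_1,a_2,a_3,[s])$ such that $a_1,a_2,a_3$ are distinct zeros of $s$. Denote the projections by
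\[
\beta\colon W\to T,\qquad g\colon W\to\bP^2.
\]
Since $f$ is finite and flat, the points of $g^{-1}([s])$ are the orderings of the cycle of $Z(s)$. In particular $g$ is finite, and every component of $W$ is a surface mapping onto $\bP^2$. The group $G$ acts diagonally on $W$, and it commutes with the action of $S_3$ permuting the $a_i$. The next proposition shows that $W$ is normal and irreducible, so it is the Galois closure of $f$, with $W/S_3=\bP^2$ and $W/\langle(23)\rangle=\tilde A$.

\begin{prop}\label{smooth}
The surface $W$ is smooth and irreducible, and $\beta$ is an immersion. The nine points $(p,p,p)$, $p\in K$, have two preimages each, and every other point of $\beta(W)$ has one.
\end{prop}

\begin{proof}
The scheme-theoretic fibre of $\beta$ over $(a_1,a_2,a_3)$ is contained in the linear space
\[
l_{a_1}\cap l_{a_2}\cap l_{a_3}.
\]
By Lemma \ref{sum}, this space is empty or a reduced point unless $a_1=a_2=a_3\in K$. In that case the fibre has two points, by Proposition \ref{two} and $K$-equivariance. We now prove that $W$ is smooth at each point $w=(a_1,a_2,a_3,[s])$, and that these nine fibres are reduced as well. This will show that $\beta$ is an immersion.

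\emph{Suppose that the $a_i$ are not all equal}, say $a_3\ne a_1,a_2$. Then $f$ is \'etale at $(a_3,[s])$, so near $w$ the coordinate $a_3$ is a holomorphic function of $[s]$. Also $a_2=-a_1-a_3$. Hence $(a_1,[s])$ embeds a neighbourhood of $w$ in the smooth surface $\tilde A$, and for dimension reasons it is a local isomorphism.

\emph{Suppose that $w=(a,a,a,[s])$.} The ideal of $Z(s)$ has two generators, so it is not $\mathfrak m_a^2$. Having colength $3$, it is therefore curvilinear. Choose linear coordinates $t,z$ on $A$, centred at $a$, with $\cO_{Z(s)}=\bC[t]/(t^3)$. Then $1,t,t^2$ is a basis of $f_*\cO_{\tilde A}$ near $[s]$, so
\[
z=c_0+c_1t+c_2t^2
\]
for some holomorphic functions $c_j$ near $[s]\in\bP^2$. Let $t_i,z_i$ be the coordinates of $a_i$. On $W$, near $w$, we have
\[
t_1+t_2+t_3=0,\qquad z_1+z_2+z_3=0,\qquad z_i=c_0+c_1t_i+c_2t_i^2.
\]
Modulo $(t_1,t_2)$ these relations give first $t_3=0$, then $z_1=z_2=z_3$, and finally $z_i=0$. Thus \emph{the ideal of the fibre of $\beta$ at $w$ is generated by $t_1$ and $t_2$}.

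This fibre is reduced if $a\notin K$. If $a\in K$ we may assume $a=0$. Locally $\tilde A$ is given over $\bP^2$ by the characteristic equation $t^3+\lambda t+\mu=0$, where $g^*\lambda=\sum_{i<j}t_it_j$. So $R$ has equation $3t^2+\lambda=0$. As $t$ vanishes on $E$, Proposition \ref{two} says that $\lambda|_l$ has a simple zero at $[s]$. The fibre is contained in $l\cap\{\lambda=0\}$, so it is again reduced. In both cases $t_1,t_2$ generate the maximal ideal of $w$, and so they are local coordinates on $W$.

Finally, a point $w$ over $(0,0,0)$ is the only point in its fibre under $g$, so it lies on every component of $W$. As $W$ is smooth, it is irreducible.
\end{proof}

The group $K$ acts freely on $W$, so $X=W/K$ is smooth. We write $\Gamma\subset\bC^3$ for the standard two-dimensional representation of $S_3$.

\begin{prop}\label{inv}
We have $\omega_W\simeq g^*\cO(6)$. The divisor $K_X$ is ample, and $X$ has the invariants listed in Theorem \ref{A}.
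\end{prop}

\begin{proof}
A $3$-cycle fixes only the finitely many points of $W$ over $(a,a,a)$, $3a=0$. So $W\to W/A_3$ is \'etale outside a finite set, and $f$ is totally ramified at only finitely many points. The branch divisor $f_*R$ is therefore reduced, and $W/A_3$ is the double plane branched along it. Its degree is $18$ by \eqref{R}. Hence $\omega_W\simeq g^*\cO(9-3)$, and the isotypic decomposition under $S_3$ has the form
\[
g_*\cO_W=\cO\oplus\cO(-9)\oplus(\Gamma\otimes\cE).
\]
Taking invariants under $(23)$ gives $f_*\cO_{\tilde A}=\cO\oplus\cE$, so $\chi(\cE)=-1$ and $H^1(\cE)=H^1(\cO_A)$. Therefore
\[
K_W^2=6\cdot6^2=216,\qquad \chi(\cO_W)=1+28-2=27,\qquad H^1(\cO_W)=\Gamma\otimes H^1(\cO_A).
\]
Translations act trivially on the last space, so $q(X)=4$. The map $W\to X$ is \'etale of degree $9$, so $K_X$ is ample, $K_X^2=24$ and $\chi(\cO_X)=3$. Then $p_g(X)=6$, and Noether's formula gives $c_2(X)=12$.
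\end{proof}

\section{The Albanese map}\label{s:alb}

Embed $K$ diagonally in $T$, and let $\alpha\colon X\to T/K$ be the map induced by $\beta$. By Proposition \ref{smooth}, it is an immersion which identifies only the two points over the origin.

Fix a nonzero holomorphic $2$-form $\sigma$ on $A$, and put $\sigma_i=a_i^*\sigma\in H^0(\omega_W)$. The sum of these forms is the pullback of the trace of $\sigma$ under $f$, which is a holomorphic $2$-form on $\bP^2$. Hence
\begin{equation}\label{lag}
\sigma_1+\sigma_2+\sigma_3=0.
\end{equation}
On the tangent space $\Gamma\otimes\operatorname{Lie}A$ of $T$, the form $\sum a_i^*\sigma$ is the tensor product of the standard symmetric form of $\Gamma$ with $\sigma$, so it is nondegenerate. It descends to $T/K$, and \eqref{lag} says that $\alpha$ is Lagrangian. The following proposition completes the second item of Theorem \ref{A}.

\begin{prop}\label{alb}
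The map $\alpha$ is the Albanese map of $X$.
\end{prop}

\begin{proof}
Let $H\subset W$ be the reduced curve $a_1=0$, the preimage of $E$ under $W\to\tilde A$. Its points have the form $(0,a,-a,[s])$ with $[s]\in l$. So it is fixed pointwise by the involution $\iota\circ(23)$, and hence it is smooth. By Proposition \ref{smooth}, $a_2\colon H\to A$ is an immersion onto $C$ which identifies just two points. Its lift $(a_2,[s])$ to the blow-up $\tilde A$ separates them, so the two branches are transverse. Thus $H$ is the normalization of $C$, and the only singularity of $C$ is one node.

We claim that $H_1(H,\bZ)\to H_1(A,\bZ)$ is onto. Otherwise $H\to A$ lifts through an isogeny $A'\to A$ of degree $d\ge2$. The preimage of $C$ in $A'$ is then a union of $d$ translates of one curve. It has self-intersection $12d$, so any two of the translates have intersection number $12/d$. But its only singularities are $d$ nodes. Hence
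\[
6(d-1)=\binom d2\frac{12}{d}\le d,
\]
which is impossible.

The curve $H$ and its image under $(12)$ map to $0\times A$ and $A\times0$ in $T\simeq A\times A$. By the claim, $\pi_1(W)\to\pi_1(T)$ is onto, and hence so is $\pi_1(X)\to\pi_1(T/K)$. Since $q(X)=4=\dim T$, the map $\mathrm{Alb}(X)\to T/K$ is an isomorphism.
\end{proof}

\section{The canonical image}\label{s:can}

The linear substitutions in \eqref{heis} generate the same group as the permutation matrices and the matrices $\operatorname{diag}(\zeta^i,\zeta^j,\zeta^k)$ of determinant $1$. The scalars in this group are the cube roots of unity, so $G$ acts on $\cO_{\bP^2}(6)$. The invariants of the diagonal subgroup are the polynomials in the $x_i^3$ and $x_0x_1x_2$. So the ring of invariants of the whole group is generated by the classical forms
\[
u=x_0^3+x_1^3+x_2^3,\qquad v=x_0x_1x_2,\qquad r=x_0^3x_1^3+x_1^3x_2^3+x_2^3x_0^3,
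\]
which have no common zero in $\bP^2$. In particular, the invariant forms of degree $6n$ are the forms of degree $n$ in $u^2,uv,v^2,r$. Fix an isomorphism $g^*\cO(6)\simeq\omega_W$, and let
\[
\theta_0,\ \theta_1,\ \theta_2,\ \theta_3\in H^0(\omega_W)
\]
be the pullbacks of these four sextics.

\begin{lem}\label{basis}
The forms $\theta_0,\dots,\theta_3,\sigma_1,\sigma_2$ descend to a basis of $H^0(\omega_X)$. They are $\iota$-invariant and have no common zero. The sections of $\omega_X^{\otimes n}$ on which $S_3$ acts by $\mathrm{sgn}^n$ are exactly the forms of degree $n$ in the $\theta_j$.
\end{lem}

\begin{proof}
The actions of $G\times S_3$ on $\omega_W$ and on $g^*\cO(6)$ differ by a character. It is trivial on $K$, which is the commutator subgroup of $G$. On $\langle\iota\rangle\times S_3$ we compute it at a point $w$ over $(0,0,0)$, which this subgroup fixes. The action on the fibre of $g^*\cO(6)$ at $w$ is trivial, since $g(w)$ lies on the line $x_1=x_2$. By the proof of Proposition \ref{smooth}, the fibre of $\omega_W$ is spanned by $dt_1\wedge dt_2$. This form is $\iota$-invariant, and it is alternating because $t_1+t_2+t_3=0$. So the character is the sign of $S_3$.

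It follows that the $\theta_j$ are $G$-invariant and alternating. It also follows that the sections in the last assertion are the pullbacks of the $K$-invariant forms of degree $6n$; among these, the $\iota$-invariant ones are the forms of degree $n$ in the $\theta_j$.\footnote{Here and in the statement, only $\iota$-invariant sections of $\omega_X^{\otimes n}$ are considered. We apply the assertion only to polynomials in the $\iota$-invariant forms $\sigma_i$.}

The $\sigma_i$ are $G$-invariant, nonzero and permuted by $S_3$, so by \eqref{lag} they span a copy of $\Gamma$. The six forms are therefore independent, and they are a basis because $p_g(X)=6$. The $\theta_j$ alone have no common zero.
\end{proof}

\begin{lem}\label{nodes}
The singularities of $X'=X/\langle\iota\rangle$ are an even set of $44$ nodes.
\end{lem}

\begin{proof}
The immersion $\alpha$ intertwines $\iota$ with $-1$. So $\iota$ has finitely many fixed points, say $m$, and its differential at each of them is $-1$. It acts by $-1$ on $H^1(\cO_X)$ by Proposition \ref{alb}, and trivially on $H^2(\cO_X)$ by Lemma \ref{basis}. The holomorphic Lefschetz formula \cite[Chapter 3, \S4]{GH} gives
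\[
\frac m4=\sum_{\iota x=x}\frac1{\det(1-d_x\iota)}=\sum_i(-1)^i\operatorname{tr}\bigl(\iota\mid H^i(\cO_X)\bigr)=1+4+6.
\]
Thus $X'$ has $44$ nodes and no other singularity. They form an even set, since the double cover $X\to X'$ is branched exactly there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and end of the proof of Theorem \ref{A}]
By Lemma \ref{basis} and the ampleness of $K_X$, the canonical map is a finite morphism which factors through $X'$. Let $\Sigma\subset\bP^5$ be its image. We use the $\theta_j$ and $\sigma_i$, subject to \eqref{lag}, as coordinates on $\bP^5$.

The sections $\sum\sigma_i^2$ and $\prod_{i<j}(\sigma_i-\sigma_j)$ are $\iota$-invariant. The first is symmetric and the second is alternating. By Lemma \ref{basis} there are forms $P_2,P_3$, of degrees $2$ and $3$, such that $\Sigma$ lies in the scheme $Y$ defined by
\begin{equation}\label{eqs}
\theta_0\theta_2=\theta_1^2,\qquad
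\sigma_1^2+\sigma_2^2+\sigma_3^2=P_2(\theta),\qquad
\prod_{i<j}(\sigma_i-\sigma_j)=P_3(\theta).
\end{equation}

\emph{$Y$ is a complete intersection.} The nonzero solutions of $\sum\sigma_i=\sum\sigma_i^2=0$ are the multiples of $(1,\zeta,\zeta^2)$ and $(1,\zeta^2,\zeta)$, and their entries are distinct. So $Y$ misses the line $\theta=0$. Projection from this line is then a finite morphism from $Y$ to the quadric cone $Q=\{\theta_0\theta_2=\theta_1^2\}\subset\bP^3$. Hence $Y$ is a complete intersection surface of degree $12$, with $\omega_Y=\cO_Y(1)$.

\emph{$Y$ equals $\Sigma$.} The group $S_3$ acts faithfully on $\bP^5$, hence on the irreducible nondegenerate surface $\Sigma$, and it acts trivially on $Q$. So $\Sigma\to Q$ has degree at least $6$, and $\deg\Sigma\ge12$. Therefore $Y$ is irreducible and generically reduced. A complete intersection has no embedded components, so $Y=\Sigma$ as schemes. Since $K_X^2=24$, the canonical map has degree $2$, and the induced finite morphism $\nu\colon X'\to Y$ is birational.

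\emph{$\nu$ is an isomorphism.} Duality for finite morphisms \cite[Exercises III.6.10, III.7.2]{Har} gives $\nu_*\omega_{X'}=\mathcal Hom(\nu_*\cO_{X'},\omega_Y)$. In other words $\omega_{X'}\simeq\mathfrak c\otimes\nu^*\cO_Y(1)$, where $\mathfrak c\subset\cO_{X'}$ is the conductor ideal. As $X'$ is nodal, $\omega_{X'}$ is invertible, so $\mathfrak c=\cO_{X'}(-D)$ for an effective Cartier divisor $D$. Both $\omega_{X'}$ and $\nu^*\cO_Y(1)$ pull back to $\omega_X$. The pullback of $D$ to $X$ is thus linearly trivial, and $D=0$. So the conductor is the unit ideal, and $\nu$ is an isomorphism.

This proves Theorem \ref{B}. Together with Lemma \ref{nodes}, it gives the first item of Theorem \ref{A}.
\end{proof}

\end{document}
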